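# The Complexity of Diameter Improvement on Non-Embedded Planar Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a planar graph and $d\in\mathbb N$, the Planar Diameter Improvement problem asks whether edges can be added so that the graph stays planar and has diameter at most $d$. Graph minor theory shows that the problem is fixed-parameter tractable, but gives no bound on the dependence on $d$. Whether it is NP-hard has been open since its introduction in 1993. We give an algorithm with running time $f(d)\cdot n$ for an elementary function $f$. We also prove that the problem is NP-complete and has no polynomial kernel unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. The algorithm builds a kernel from the leaves of a decomposition to its root. Its main ingredient is that the added edges can be rerouted to cross any small separation of the input through few vertices.

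**Keywords:** Kernelization, Planar Graphs, Diameter

## 1 Introduction

Many problems on planar graphs ask us to choose an embedding and then make good use of its faces. In Face Cover Number, for example, a few faces must reach all terminals. A natural next step is to draw new edges inside the faces: *how close together can they bring the vertices?*

> **Planar Diameter Improvement (PDI)**
> *Instance:* Planar graph $G$, integer $d$.
> *Question:* Is there a planar supergraph of $G$ on the same vertex set with diameter at most $d$?

Dejter and Fellows [9] introduced the problem. For fixed $d$, the yes-instances are closed under minors, so the Robertson–Seymour theory makes PDI fixed-parameter tractable. That argument yields neither the forbidden minors nor a bound on their size. An explicit fixed-parameter algorithm and the NP-hardness of PDI have both been posed repeatedly as open problems, the latter even for a prescribed embedding [7, 14, 18].

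Several variants are better understood. Cohen et al. [7] solved the outerplanar version in polynomial time. Golovach, Requilé and Thilikos [14] prescribed the embedding and limited the number of new edges, in total or per face. They proved both variants NP-complete, and gave algorithms parameterized by $d$ and the limit together. Without a limit, de Oliveira Oliveira [10] obtained time $f(d)\,2^{O(\Delta d)}n^{O(d)}$ for connected graphs of maximum degree $\Delta$. Lokshtanov, de Oliveira Oliveira and Saurabh [18] obtained time $f(d)\,n^{O(d)}$ for a prescribed embedding. In both results $f$ is computable.

Courcelle and Sénizergues [8] showed how to compute the forbidden minors of a minor-closed class given by a hyperedge replacement grammar. This appears to apply to PDI, where it would give a computable $f$ with no explicit bound. We have not seen this remarked, and we do not use it.

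We answer both questions. Write $\exp_1(x)=2^x$ and $\exp_{i+1}(x)=2^{\exp_i(x)}$.

**Theorem 1.** *PDI can be solved in deterministic time $\exp_6(d^{O(1)})\cdot n$.*

**Theorem 2.** *PDI is NP-complete, even on 3-connected planar graphs whose faces have length at most four. On these graphs it has no $2^{o(d)}n^{O(1)}$-time algorithm unless the Exponential Time Hypothesis (ETH) fails, and no kernel of size polynomial in $d$ unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.*

A 3-connected planar graph has a unique embedding, so Theorem 2 also holds when the embedding is prescribed.

**Overview of the algorithm.** Our algorithm resembles the kernel for Face Cover Number of Hamm, Pandey and Szilágyi [15]. They move up an SPR-tree and replace each piece by a *nice kernel*. This is a small graph that preserves every way in which a solution can use the faces shared between the piece and the rest. They also *rigidize*: they add structure that forces an embedding without changing the answer. We adapt their notion of nice kernels to a tree decomposition for Theorem 1, and borrow the term rigidization for a similar step in Theorem 2.

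A face cover can use a shared face in only a few ways. In PDI, arbitrarily many new edges may join a piece to the rest, so it is not clear that a finite amount of information describes the piece. We show that it does.

First, all short distances in a solution can be routed through a bounded set of *hubs*. We may therefore change the solution freely, provided that no vertex moves away from a hub. Second, we divide the components left by a small separator into two types. A *loose* component reaches the hubs through two vertices and can be moved to one of boundedly many places. The remaining components are *anchored*, and there are few of them. We replace the edges between anchored components by few fans. Afterwards, a bounded set of vertices covers all new edges across the separator.

Replacing pieces by equivalent small ones is a standard technique [3, 13]. The hub lemma is related to the theorem of Chepoi, Estellon and Vaxès [6] on covering planar graphs with balls. The reduction to few fans is in the spirit of typical sequences [5].

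**Organization.** Section 2 contains definitions and the hub lemma. Section 3 introduces the two types of components. Section 4 defines nice kernels and derives Theorem 1 from a rerouting theorem, which Section 5 proves type by type. Section 6 proves Theorem 2, and Section 7 concludes.

## 2 Preliminaries

**Graph terminology.** We assume $d\ge2$, since the case $d\le 1$ is trivial. A *completion* of $G$ is a planar supergraph on $V(G)$ of diameter at most $d$. A graph with a completion is a *yes-instance*. Embeddings are in the sphere. While modifying a graph we allow parallel edges and discard loops. For a vertex set $K$, we write $N_H(K)$ for its set of neighbors outside $K$, and $\operatorname{dist}_H(K,v)$ for the minimum distance from $K$ to $v$.

**Boundaried graphs.** A *boundaried graph* has $t$ distinguished vertices labeled $1,\dots,t$, called its *boundary*. For two such graphs with the same $t$, the graph $A\oplus B$ is their disjoint union with equally labeled vertices identified. We call $A$ and $A'$ *equivalent* if, for every $B$, the graph $A\oplus B$ is a yes-instance exactly when $A'\oplus B$ is. Replacing "yes-instance" by "planar" defines the *planarity classes*. Throughout, $\omega=6d+4$.

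**Known results.** We use the following facts.

- **(F1)** A planar graph of diameter at most $d$ has treewidth at most $3d+1$ [19].
- **(F2)** In a graph of treewidth at most $t$, a family of connected vertex sets without $\nu+1$ disjoint members is hit by $\nu(t+1)$ vertices [20].
- **(F3)** In a planar graph one can assign to each vertex $v$ a set $W(v)$ of at most $c=O(d^3)$ vertices, such that every $u$–$v$ path of length at most $d$ meets $W(u)\cap W(v)$. This is the bound on the weak $d$-coloring number in [16].
- **(F4)** Every list of $(rs)^{r+1}$ sets of size at most $r$ has $s$ entries whose pairwise intersections are all equal [12]. These entries form a *sunflower*, and the common intersection is its *core*.
- **(F5)** Graphs with $t$ boundary vertices fall into $2^{O(t\log t)}$ planarity classes [1].

### Hubs

A set $\Pi\subseteq V(H)$ is a *hub set* of $H$ if for all vertices $u,v$, equal or not, some $\pi\in\Pi$ satisfies
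$$\operatorname{dist}_H(u,\pi)+\operatorname{dist}_H(\pi,v)\le d .$$
A graph with a hub set has diameter at most $d$. In planar graphs the converse holds with few hubs.

**Lemma 3.** *Every planar graph $H$ of diameter at most $d$ has a hub set of size $\exp_1(d^{O(1)})$.*

*Proof.* Let $I(u,v)=\{w:\operatorname{dist}(u,w)+\operatorname{dist}(w,v)\le d\}$. This set contains $u$, and with each vertex $w$ it contains every shortest $u$–$w$ path. So it is connected. We must hit all these sets. By (F1) and (F2), it suffices to bound the size $N$ of a disjoint family $I(u_1,v_1),\dots,I(u_N,v_N)$.

Apply (F4) to the sets $W(u_i)\cup W(v_i)$, with $r=2c$ and $s=(d+1)^{4c}+1$. If $N\ge(rs)^{r+1}$, we obtain a sunflower with $s$ entries and a core $C$ of size at most $2c$. Two of its entries $i\ne j$ satisfy
$$\operatorname{dist}(u_i,w)=\operatorname{dist}(u_j,w)\quad\text{and}\quad\operatorname{dist}(v_i,w)=\operatorname{dist}(v_j,w)\qquad\text{for all }w\in C.$$
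A shortest $u_i$–$v_j$ path contains a vertex $w\in W(u_i)\cap W(v_j)\subseteq C$. Then $w$ lies in both $I(u_i,v_i)$ and $I(u_j,v_j)$, a contradiction. Hence $N<(rs)^{r+1}=\exp_1(d^{O(1)})$. ∎

## 3 Types of Parts

In this section and in Section 5, we fix a yes-instance $G$, a set $Z\subseteq V(G)$ with $|Z|\le\omega$, and an embedded completion $H$. We also fix a hub set $\Pi\supseteq Z$ of $H$ of size $h=\exp_1(d^{O(1)})$, and one hub $\pi_1$.

The vertex sets of the components of $G-Z$ are the *parts*. Let $K$ be a part without hubs. For a hub $\pi$, take any shortest path in $H$ from $K$ to $\pi$ and delete its first vertex. We call the result a *ray* of $K$. A ray starts in $N_H(K)$, avoids $K$, and has at most $d$ vertices.

**Definition 4 (Types of parts).** A part $K$ is *loose* if

- **(L1)** it contains no hub,
- **(L2)** all hubs lie in the same face of $H[K]$, and
- **(L3)** some two vertices $p,q\notin K$, possibly equal, meet all rays of $K$.

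All other parts are *anchored*.

**Lemma 5.** *There are at most $h^3\cdot2^{O(d\log d)}$ anchored parts.*

*Proof.* At most $h$ parts violate (L1). Fix a shortest path from $\pi_1$ to each hub. A part that satisfies (L1) and violates (L2) meets one of these paths, so there are at most $hd$ such parts.

Now let $K$ satisfy (L1) and violate (L3). In $H-K$, keep the edges whose ends have different distances from $K$, and direct them away from $K$. The rays are exactly the directed paths from $N_H(K)$ to $\Pi$. By Menger's theorem, $K$ has three disjoint rays, which we fix.

Suppose there are $N$ such parts. At least $N/h^3$ of them have rays ending in the same three hubs. The fixed rays of one part meet at most $3d$ other parts, and a digraph of out-degree at most $3d$ is $(6d+1)$-colorable. So we can select $N/(h^3(6d+1))$ parts whose fixed rays avoid all selected parts.

For each selected part, consider the set of vertices on its three rays. If $N$ exceeds $h^3\cdot 2^{O(d\log d)}$, then (F4) gives a sunflower of $2(3d)^3+1$ such sets. Its core contains the three hubs. Stop each ray at its first vertex in the core. Each part then reaches three distinct core vertices, and some three parts reach the same three. These parts and their shortened rays give a $K_{3,3}$-minor of $H$, a contradiction. ∎

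## 4 Nice Kernels and Basic Replacement

The following theorem describes how a completion needs to interact with a separator. We prove it in Section 5.

**Theorem 6 (Rerouting).** *Let $G$ be a yes-instance and let $Z\subseteq V(G)$ with $|Z|\le\omega$. There are a completion $H'$ of $G$, a hub set $\Pi$ of $H'$, and a set $Y\supseteq Z\cup\Pi$ such that*

1. *$|\Pi|\le h_0=\exp_1(d^{O(1)})$ and $|Y|\le\kappa=\exp_2(d^{O(1)})$, and*
2. *every edge of $H'-Y$ has both ends in the same component of $G-Z$.*

We now define the information that a replacement has to preserve.

**Definition 7.** Let $A$ be a boundaried graph with boundary $Z$, where $|Z|\le\omega$. A *half-completion* of $A$ consists of

- a supergraph $A^+$ of $A$ with a boundary $Y$ of size at most $\kappa$, which contains $V(A^+)\setminus V(A)$ and contains $Z$ with its labels;
- a set $\Pi\subseteq Y$ of size at most $h_0$; and
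- a function $\delta\colon Y\times\Pi\to\{0,\dots,d\}$.

The vertices of $V(A^+)\setminus V(A)$ are *placeholders*. For $v\in V(A^+)$, let
$$\lambda(v)=\Big(\min_{y\in Y}\big(\operatorname{dist}_{A^+}(v,y)+\delta(y,\pi)\big)\Big)_{\pi\in\Pi}.$$
The *record* of the half-completion lists the following, with boundary vertices named by their labels and all distances above $d$ replaced by $\infty$:

- **(K1)** $|Y|$, $\Pi$, $\delta$, and the set of placeholders;
- **(K2)** the planarity class of $A^+$;
- **(K3)** the distances in $A^+$ between vertices of $Y$;
- **(K4)** the set $\{\lambda(v):v\in V(A^+)\}$.

The *signature* of $A$ is the set of records of all its half-completions.

**Lemma 8.** *Graphs with the same boundary size and the same signature are equivalent. Hence the graphs with at most $\omega$ boundary vertices fall into $M=\exp_4(d^{O(1)})$ equivalence classes.*

*Proof.* Let $A$ and $A_1$ have the same signature, and let $G=A\oplus B$ be a yes-instance. Apply Theorem 6 to $G$ and the common boundary $Z$. Put $A^+=H'[V(A)\cup Y]$ and $B^+=H'[V(B)\cup Y]$, both with boundary $Y$. Every component of $G-Z$ lies in $A$ or in $B$, so $H'=A^+\oplus B^+$.

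With $\delta=\operatorname{dist}_{H'}$, we obtain a half-completion of $A$. In it, $\lambda(v)$ is the vector of distances in $H'$ from $v$ to the hubs. Take a half-completion $A_1^+$ of $A_1$ with the same record, and let $H_1=A_1^+\oplus B^+$.

The vertices of $B-Z$ in $Y$ are exactly the placeholders. So by (K1), $H_1$ is a supergraph of $A_1\oplus B$ on the same vertex set. By (K2), it is planar.

By (K3), a subpath of length at most $d$ in $A^+$ between two vertices of $Y$ can be replaced by an equally short path in $A_1^+$. Hence no vertex of $B^+$, and in particular no vertex of $Y$, is farther from a hub in $H_1$ than in $H'$. The distances in $H_1$ from a vertex $v$ of $A_1^+$ to the hubs are therefore bounded by $\lambda(v)$. By (K4), this is the distance vector of some vertex of $H'$.

So every vertex of $H_1$ is at least as close to all hubs as some single vertex of $H'$. Thus $\Pi$ is a hub set of $H_1$, and $A_1\oplus B$ is a yes-instance. The converse is symmetric.

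By (F5), there are $2^{O(\kappa^2\log d)}$ choices for (K1)–(K3). There are at most $2^{(d+2)^{h_0}}$ choices for (K4). This gives $\exp_3(d^{O(1)})$ records and $\exp_4(d^{O(1)})$ signatures. ∎

Let $S=\omega\cdot2^{M}=\exp_5(d^{O(1)})$. A *nice kernel* of a boundaried graph is an equivalent graph with at most $S$ vertices.

**Lemma 9.** *Every graph $A$ with at most $3d+2$ boundary vertices has a nice kernel.*

*Proof.* If no $A\oplus B$ is a yes-instance, take the boundary together with a disjoint $K_5$.

Otherwise, choose $A$ with the fewest vertices in its class. It has treewidth at most $3d+1$ by (F1). Take a rooted binary tree decomposition of this width and add the boundary to every bag. The bags now have size at most $\omega$. For a node $t$, let $A_t$ be the graph induced by the bags at and below $t$, with the bag of $t$ as its boundary.

Suppose $t'$ lies below $t$, and $A_{t'}$ is equivalent to $A_t$ and has fewer vertices. Replacing $A_t$ by $A_{t'}$ would give a smaller graph equivalent to $A$. So $|V(A_t)|$ takes at most $M$ values along any path from the root to a leaf.

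If it takes at most $j$ values along every path from $t$ to a leaf, then $|V(A_t)|\le\omega(2^j-1)$. To see this, pass to a lowest descendant whose graph has as many vertices as $A_t$, and apply induction to its children. Hence $|V(A)|\le S$. ∎

*Proof of Theorem 1.* In time $2^{O(d^3)}n$ we compute a tree decomposition of width at most $3d+1$, or find that none exists [2]. In the latter case we reject, by (F1). We make the decomposition rooted and binary, with $O(n)$ nodes.

From the leaves to the root, we compute a nice kernel for the graph below each node, with the bag as its boundary. At a node, we glue the kernels of the children onto the graph induced by the bag. The result $A$ is equivalent to the graph below the node and has at most $2S+\omega$ vertices.

To find a nice kernel of $A$, we try all graphs $A'$ with at most $S$ vertices. We test equivalence by comparing $A\oplus B$ with $A'\oplus B$ for all $B$ with at most $S$ vertices. These tests suffice, because every $B$ has a nice kernel by Lemma 9. Each test is done by trying all supergraphs. A node therefore takes time $2^{O(S^2)}$.

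At the root, we solve the remaining kernel by brute force. ∎

A completion can be found with $O(n^2)$ calls to this algorithm, by adding edges as long as the answer stays yes.

## 5 Type-Specific Rerouting Steps

We return to the setting of Section 3 and prove Theorem 6. Our changes never increase the distance from a vertex to a hub, so $\Pi$ remains a hub set.

### 5.1 Loose parts

We first show that two vertices can do the work of all neighbors of a loose part.

**Lemma 10.** *For every loose part $K$ there are vertices $x,y\in N_H(K)$, possibly equal, and a planar graph $J_K$ on $K\cup\{x,y\}$ with the following properties.*

1. *$J_K$ contains all edges of $G$ incident with $K$, and it contains $xy$ if $x\ne y$.*
2. *For every $v\in K$ and $\pi\in\Pi$,*
$$\min_{a\in\{x,y\}}\big(\operatorname{dist}_{J_K}(v,a)+\operatorname{dist}_H(a,\pi)\big)\le\operatorname{dist}_H(v,\pi).$$
3. *$\operatorname{dist}_H(x,\pi_1)<\operatorname{dist}_H(K,\pi_1)$.*

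*Proof.* For $a\notin K$, let
$$S_a=\{z\in N_H(K):\operatorname{dist}_H(z,a)=\operatorname{dist}_H(K,a)-1\}.$$
Take $p,q$ as in (L3). We may assume that both lie on rays. For a hub $\pi$ and $z\in S_\pi$, a ray from $z$ to $\pi$ contains $p$ or $q$. If it contains $p$, then $z\in S_p$ and $S_p\subseteq S_\pi$, and likewise for $q$. Thus:

> $(\ast)$ Every $z\in S_\pi$ lies in one of the sets $S_p,S_q$ that is contained in $S_\pi$.

Let $F$ be the face of $H[K]$ that contains the hubs. The edges from $K$ to vertices in $F$ are the *exits*. Since $H[K]$ is connected, there is a disc that contains $H[K]$ and all its other faces, and whose boundary is crossed exactly by the exits. This orders the exits cyclically. The sets $S_p$ and $S_q$ lie outside the disc.

To build $J_K$, contract every vertex of the disc that is not in $K$ into a vertex of $K$. Delete all vertices outside the disc, and redirect the exits as follows.

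*Case 1: $S_p\cap S_q\ne\emptyset$.* Choose $x=y$ in the intersection and redirect all exits to it.

*Case 2: $S_p\cap S_q=\emptyset$.* We claim that exits to $S_p$ and exits to $S_q$ do not alternate. Suppose that exits to $z_1,z_2,z_3,z_4$ occur in this order, with $z_1,z_3\in S_p$ and $z_2,z_4\in S_q$. Take shortest paths from $z_1,z_3$ to $p$ and from $z_2,z_4$ to $q$. They stay outside the disc, so a path to $p$ and a path to $q$ share a vertex $w$. Say these start at $z_1$ and $z_2$. Both reach $w$ after $\operatorname{dist}_H(K,w)-1$ steps. Switching paths at $w$ shows that $z_1\in S_q$, a contradiction.

So the exits split into two intervals, one containing all exits to $S_p$ and the other all exits to $S_q$. Redirect the first interval to some $x\in S_p$ and the second to some $y\in S_q$, and add the edge $xy$.

In both cases $J_K$ is planar. By $(\ast)$, for every hub $\pi$, one of $x,y$ lies in $S_\pi$, and every exit to $S_\pi$ is redirected to a vertex of $S_\pi$.

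An edge of $G$ leaving $K$ ends in some $z\in Z\subseteq\Pi$. Since $S_z=\{z\}$, this edge is kept, which gives (1). Swapping the names $x$ and $y$ if necessary, we have $x\in S_{\pi_1}$, which gives (3).

For (2), let $uz$ be the first exit on a shortest path from $v$ to $\pi$, and put $\mu=\operatorname{dist}_H(K,\pi)-1$. Then
$$\operatorname{dist}_H(v,\pi)\ge\operatorname{dist}_{J_K}(v,u)+1+\operatorname{dist}_H(z,\pi).$$
If $z\in S_\pi$, the last term is $\mu$, and $u$ is adjacent in $J_K$ to a vertex of $\{x,y\}\cap S_\pi$. Otherwise the last term is at least $\mu+1$, and $u$ is within distance two of such a vertex. In either case (2) follows. ∎

We write $x_K,y_K$ for the two vertices given by Lemma 10.

**Rerouting Rule 1 (Detaching).** In $H$, contract every loose part $K$ into $x_K$.

By Lemma 10(3), the sequence that leads from $K$ to the part containing $x_K$, and onward, gets strictly closer to $\pi_1$. It therefore ends at a vertex in no loose part. The rule thus yields a connected plane graph $H_0$ on the set $V_0$ of vertices outside the loose parts, and $H_0$ contains $G[V_0]$.

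Write $\bar v$ for the image of $v$ in $H_0$. Then $\operatorname{dist}_{H_0}(\bar v,\pi)\le\operatorname{dist}_H(v,\pi)$ for every hub $\pi$. Since $y_K$ has a neighbor in $K$, the vertices $\bar x_K$ and $\bar y_K$ are equal or adjacent.

Call two loose parts *similar* if they agree on the distances in $H$ from $x_K$ and from $y_K$ to all hubs, and on whether $x_K=y_K$. There are at most $\sigma=2(d+1)^{2h}$ similarity classes. From each class pick one part $K$, and call $(\bar x_K,\bar y_K)$ the *socket* of the class. If its two vertices differ, the edge between them is a *socket edge*. All parts of the class will later be put back at this socket.

### 5.2 Anchored parts

The set $V_0$ is partitioned into the anchored parts and the single vertices of $Z$. Let $f$ be the number of these sets. Each of them is connected in $H_0$.

A *cross edge* is an edge of $H_0$ that joins two different anchored parts and is not a socket edge. No cross edge belongs to $G$. A *bundle* is a sequence of cross edges between the same two parts, together with a simple curve. The curve crosses exactly these edges, once each and in order, and has their ends in one part on its left. So we can speak of *left* and *right* ends.

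**Proposition 11.** *The cross edges can be partitioned into at most $3f+\sigma$ bundles with disjoint curves.*

*Proof.* Contract each of the $f$ sets and delete the loops. In the resulting connected plane multigraph, group together edges that bound a face of length two. By Euler's formula there are at most $3f$ groups.

Two consecutive edges of a group share a face of $H_0$, because the deleted loops do not separate them. So each group can be traversed by a curve as required. Discard the groups incident with $Z$, and split the others at the socket edges. ∎

A *fan* is a set of consecutive edges of a bundle with a common end, its *center*.

**Rerouting Rule 2 (Double fan).** Let $e$ precede $e'$ in a bundle. Let $x$ be the left end of $e$, and $y$ the right end of $e'$. Delete the edges from $e$ to $e'$, inclusive. Join $x$ to all their right ends and $y$ to all their left ends.

The new edges can be drawn without crossings in a thin neighborhood of the curve and the deleted edges. They form two fans of the same bundle, and no other bundle is affected. Put $\beta=4h+3$.

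**Lemma 12 (Safeness of the double fan).** *Suppose that all distances to hubs are at most $d$, and that a bundle is partitioned into at least $\beta^{2hd+1}$ fans. Then Rule 2 can be applied so that the bundle has a partition into fewer fans and no distance to a hub increases.*

*Proof.* A *stretch* is a union of consecutive fans of the partition. For a stretch and a hub $\pi$, let $a_\pi$ and $b_\pi$ be the least distances to $\pi$ from a left end and from a right end of the stretch.

Start with a stretch of $\beta^{2hd+1}$ fans and cut it into $\beta$ *blocks* with equally many fans. If some block has a larger value of some $a_\pi$ or $b_\pi$ than the stretch, continue with that block. Each such step increases $\sum_\pi(a_\pi+b_\pi)$, which is at most $2hd$. We therefore reach a stretch whose $\beta$ nonempty blocks all have the same values as the stretch.

Let $\mu_\pi=\min(a_\pi,b_\pi)$. Call an end of an edge of this stretch *best for $\pi$* if its distance to $\pi$ is $\mu_\pi$. A shortest path from such a vertex to $\pi$ uses no edge of the stretch, since all its later vertices have distance less than $\mu_\pi$.

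*Claim. Some left end in the first $2h$ blocks is best for every hub $\pi$ with $a_\pi=\mu_\pi$.*

If there is no such hub, any left end will do. Otherwise fix such a hub $\pi_0$. For each odd $i<2h$, choose a left end $x_i$ in block $i$ that is best for $\pi_0$. We show that for any other hub $\pi$ with $a_\pi=\mu_\pi$, at most one $x_i$ fails to be best for $\pi$. As there are $h$ candidates and at most $h-1$ other hubs, this proves the claim.

Suppose that $x_i$ and $x_j$ both fail, with $i<j$. Choose left ends $z$ and $z'$ in blocks $i+1$ and $j+1$ that are best for $\pi$. Shortest paths give walks $x_i\to\pi_0\to x_j$ and $z\to\pi\to z'$ that avoid the edges of the stretch. Close each walk into a closed curve by following the chosen edges and the curve of the bundle. The four edges alternate along the bundle, so the two closing arcs can be drawn to cross exactly once. Two closed curves in the sphere cannot meet in a single crossing, so the walks share a vertex $w$.

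Say that $w$ lies on the paths from $x_i$ and from $z$; the other cases are the same. Then $\operatorname{dist}(x_i,w)\le\operatorname{dist}(z,w)$, since otherwise $z$ would be closer to $\pi_0$ than $\mu_{\pi_0}$. Hence $\operatorname{dist}(x_i,\pi)\le\operatorname{dist}(z,\pi)=\mu_\pi$, a contradiction. This proves the claim.

Let $x$ be the vertex from the claim. By symmetry, the last $2h$ blocks contain a right end $y$ that is best for every hub with $b_\pi=\mu_\pi$. Apply Rule 2 to the corresponding edges. The three middle blocks disappear and two new fans appear, so the number of fans drops.

Fix a hub $\pi$. We show by induction on the old distance that no vertex $v$ moves away from $\pi$. This is immediate if the first edge of an old shortest path from $v$ survives. Otherwise, assume by symmetry that $v$ is the left end of that edge. Its old distance is then at least $b_\pi+1$.

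- If $b_\pi=\mu_\pi$, then $v$ is now adjacent to $y$, whose distance is at most $\mu_\pi$ by induction.
- If $b_\pi>\mu_\pi$, then the old distance of $v$ is at least $\mu_\pi+2$. Now $v$ reaches $x$ in at most two steps through $y$, and $x$ has distance at most $\mu_\pi$ by induction. ∎

### 5.3 Combining the steps

*Proof of Theorem 6.* Apply Rule 1. Then apply Lemma 12 until every bundle consists of fewer than $\beta^{2hd+1}$ fans. This deletes no edge of $G$ and no socket edge.

Next, for every loose part $K$, glue in $J_K$ by identifying $x_K$ and $y_K$ with the two vertices of the socket of its class. If those two vertices coincide, first contract $x_Ky_K$. Gluing along a vertex or an edge preserves planarity. Call the result $H'$.

If $x_K$ or $y_K$ lies in $Z$, then it is a hub, and similarity forces the corresponding socket vertex to be that same hub. So $H'$ contains $G$.

The vertices of $V_0$ are no farther from the hubs than in $H$. By similarity, the socket vertices are no farther from the hubs than $x_K$ and $y_K$ were in $H$. By Lemma 10(2), the vertices of the loose parts have not moved away from any hub either. Thus $\Pi$ is a hub set of $H'$, and $H'$ is a completion.

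Let $Y$ consist of $\Pi$, the socket vertices, and the centers of all fans. Every edge of $H'-Y$ lies inside a part. By Lemma 5 and Proposition 11,
$$|Y|\le h+2\sigma+(3f+\sigma)\beta^{2hd+1}=\exp_2(d^{O(1)}).\qquad ∎$$

## 6 Lower Bounds by Rigidization

We reduce from satisfiability of CNF formulas in which every clause has at most three literals and every literal occurs at most three times. This problem is NP-hard by a reduction from 3-SAT of linear size [21]. Under ETH it has no $2^{o(N+m)}$-time algorithm, where $N$ and $m$ count variables and clauses [17].

We encode any number of formulas with the same $N,m\ge 1$ in one instance. We first build a plane graph with edge lengths. We then rigidize it, so that a completion can do nothing except choose diagonals of certain 4-cycles.

### 6.1 The frame

Put $r=2N$, $L=9(r+m)$ and $D=3L-7$. Create vertices $s,o,o',s'$ and a path $s\,o\,o'\,s'$ whose three edges have length $2D$. These four vertices are shared by all formulas. For each formula, add the following.

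- **Diamonds.** Take an array with one row per literal and one column per clause. The two literals of a variable get neighboring rows. At each position place a *diamond*, a 4-cycle of unit edges on a west, north, east and south vertex. The diamond is *open* if the literal occurs in the clause.
- **Links.** Join neighboring diamonds, east to west or north to south, by edges of length $7$.
- **Row leads.** Join $s$ to the west end of each row by an edge of length $L+9r$. For variable $j$ add a vertex $t_j$. Join it to the east end of each of its two rows by an edge of length $L+g$, where $g$ is the number of open diamonds in that row.
- **Column leads.** Join $s'$ to the south end of each column by an edge of length $L+9m$. For clause $i$ add a vertex $t'_i$. Join it to the north end of its column by an edge of length $L+1$.
- **Bypasses.** Join $s$ to every $t'_i$, and $s'$ to every $t_j$, by edges of length $D$.

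Draw $s$ to the left of the array and $s'$ below it. Nest the bypasses from $s$ above the array, and those from $s'$ to its right. This drawing is planar and has $s$ and $s'$ on its outer face. Place the drawings for all formulas, and the path $s\,o\,o'\,s'$, side by side between $s$ and $s'$. In the resulting *frame*, every face is bounded by a cycle of at most eight edges.

The *terminals* are $o$, $o'$, and all vertices $t_j$ and $t_i'$. A *choice* adds at most one diagonal of length one to each open diamond. The diagonal is either horizontal (west–east) or vertical (north–south).

**Lemma 13.** *Some choice puts all terminals within distance $3D$ of each other if and only if all formulas are satisfiable.*

*Proof.* Without diagonals, the straight path from $s$ along a row to $t_j$ has length $D+g$. The straight path from $s'$ along a column to $t'_i$ has length $D+1$.

Every $t_j$ and $t'_i$ is within $D+3$ of $s$, so these terminals are within $3D$ of each other. The pairs $(o,o')$, $(o,t'_i)$ and $(o',t_j)$ are also within $3D$. Only the pairs $(o,t_j)$ and $(o',t'_i)$ remain.

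A path of length at most $3D$ from $o$ to $t_j$ must start with $os$. Its remainder has length at most $D$, so it uses no bypass. The remainder therefore starts and ends with a row lead. What lies between these two leads has length at most $9m-7-g<L$, where $g$ belongs to the row of the last lead. So this middle piece uses no further lead, and it crosses one array from west to east.

The middle piece uses at least $m-1$ horizontal links. In each column it spends at least two unit edges, unless it uses a horizontal diagonal there. If it uses $v$ vertical links, it visits at most $v+1$ rows and so uses at most $3(v+1)$ horizontal diagonals. Its length is thus at least
$$7(m-1)+2m+7v-3(v+1)=9m-7+(4v-3).$$
This forces $v=0$. The path then stays in one row and must use all $g$ possible horizontal diagonals.

Hence $\operatorname{dist}(o,t_j)\le3D$ exactly when, for some literal of variable $j$, all open diamonds in its row have horizontal diagonals. The same argument with rows and columns exchanged shows that $\operatorname{dist}(o',t'_i)\le3D$ exactly when column $i$ contains a vertical diagonal.

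Given satisfying assignments, choose horizontal diagonals in the rows of false literals and vertical ones in the rows of true literals. Conversely, given a good choice, declare false for each variable a literal whose open diamonds are all horizontal. Every clause has a vertical diagonal, and the literal of that row is true. ∎

### 6.2 Rigidization

Subdivide every edge of the frame into unit edges. We then add *caps* and *antennas*. Devices of this kind also appear in the reductions of [14].

**Caps.** Consider a face that is not an open diamond. Let its boundary be $v_{0,1}\dots v_{0,\ell}$, where $\ell\le16D$. Inside it, draw nested cycles $v_{i,1}\dots v_{i,\ell}$ for $i=1,\dots,\ell$. For $0\le i<\ell$, add the edges $v_{i,j}v_{i+1,j}$ and $v_{i,j}v_{i+1,j+1}$, with $j$ taken modulo $\ell$. Join a new center to the innermost cycle.

Consider a path in the cap between two boundary vertices. If it visits the center, it is longer than $\ell$. Otherwise, the projection $v_{i,j}\mapsto v_{0,j}$ turns it into a boundary walk that is no longer. So caps change no distance in the frame, under any choice.

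Every vertex of the subdivided frame is within $5D$ of $s$, and every cap vertex is within $16D+1$ of the frame. So the diameter is now at most $R=50D$.

**Antennas.** For each terminal $z$, take a triangular face $zuv$ of a cap. Insert a vertex $a$ adjacent to $z,u,v$. In the face $zau$, insert a vertex $b$ adjacent to $z,a,u$. Inside $zab$, draw $R-1$ nested triangles, joined to $zab$ and to each other as in a cap. Join a new *tip* to the innermost triangle.

Antennas create no shortcuts, since $z,u,v$ are pairwise adjacent. Every antenna vertex is within $R$ of $z$, and the tip is at distance $R$ from $\{z,a,b\}$. Every neighbor of $a$ or $b$ outside the antenna is $z$ or a neighbor of $z$.

It follows that the tips at terminals $z\ne z'$ have distance exactly $2R+\operatorname{dist}(z,z')$, and no two vertices of these two antennas are farther apart. All other pairs of vertices are within $2R$.

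*Proof of Theorem 2.* Let $G$ be the resulting graph, and let $d=2R+3D=O(N+m)$.

The graph $G$ is simple and has polynomial size. Its faces are triangles, except for the open diamonds, which are pairwise disjoint induced 4-cycles. Two faces that share two vertices therefore meet in exactly one edge. So $G$ is 3-connected and has a unique embedding.

The planar supergraphs of $G$ on $V(G)$ thus correspond exactly to the choices. Such a supergraph has diameter at most $d$ if and only if all terminals are within $3D$ of each other. By Lemma 13, $(G,d)$ is a yes-instance if and only if all formulas are satisfiable.

Membership in NP is clear. With a single formula, the construction gives NP-hardness and the bound under ETH. With many formulas it is an AND-cross-composition, because $d$ is polynomial in the size of one formula. Such a composition from an NP-hard problem excludes a polynomial kernel unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$ [4, 11]. ∎

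## 7 Conclusion

Planar Diameter Improvement is NP-complete, and for each $d$ it can be solved in linear time with an elementary dependence on $d$. Our upper bound is far from the lower bound of Theorem 2, and we made no attempt to shorten the tower.

**Open Question 1.** *Can PDI be solved in time $2^{d^{O(1)}}n^{O(1)}$?*

Our approach would need a polynomial bound in Lemma 3. It would also need a single completion that satisfies Theorem 6, with polynomial bounds, at all bags of a decomposition.

Our lower bounds cover prescribed embeddings. Our algorithm covers them only for 3-connected graphs, because Rule 1 moves parts between faces.

**Open Question 2.** *Does Theorem 1 hold for arbitrary plane graphs whose embedding must be kept?*
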